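# Entropy limits on the control of linear systems with switching delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which discrete-time linear plants can be stabilized when each command reaches the actuator after a delay that switches arbitrarily in $\{0,\dots,d\}$. All causal controllers are allowed, linear or not. The answer involves the *entropy per input* $\mu(A,B)$, the largest ratio between the entropy of an unstable factor of the plant and the number of inputs acting on it. Let $\nu$ be the larger of $\mu$ and the fastest unstable frequency. If the delays are not announced, stabilization requires $d\nu<\pi$, and a linear time-invariant controller achieves it when $d\nu\le 1/7$, for any number of states and inputs. For single-input plants with positive real unstable eigenvalues, the least look-ahead that permits stabilization is $d\sum\min\{1,d\log\lambda\}$, up to absolute constant factors and an additive $O(d)$. Finally, when commands are lost at random, the critical loss probability of every multi-input plant is exactly $e^{-2\mu}$.

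## I. Introduction

In a wireless multi-hop control network, successive commands follow different routes. They can arrive late, out of order or together. Jungers, D'Innocenzo and Di Benedetto [1], [2] modeled this as a linear plant with a switching input delay, of which the controller knows the next $N$ values. They decided controllability when this *look-ahead* may be arbitrarily large, and showed on an example that nonlinear controllers can outperform linear ones. They left open the design problem for bounded or zero look-ahead. Behind it lies a basic question: which plants can be stabilized at all over a given network?

For other network constraints, the answer involves the entropy $H=\sum_{|\lambda|>1}\log|\lambda|$, summed over the eigenvalues of the plant. It is the minimal data rate [3]. A single-input plant whose commands are lost with probability $p$ is mean-square stabilizable if and only if $p<e^{-2H}$ [4], [5]. With several inputs in one packet, the critical probability lies between $e^{-2H}$ and $\rho(A)^{-2}$. It can be found numerically by matrix inequalities, but the closed forms in [5], [6] cover only an input matrix that is invertible or of rank one. The exact results of [7] and [8] concern different problems, namely separate channels with allocated capacities, and Kalman filtering.

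For a constant unknown delay, the limits of linear time-invariant (LTI) control are studied in [9]–[11], while time-varying controllers can tolerate any bound [12]. For varying delays, there are sufficient conditions based on small gain [10], [13] and on predictors [14], and designs for nilpotent continuous-time plants [15]. Gaudette and Miller have also studied the limitations that rapidly varying delays impose on first-order plants. We know of no converse valid for all controllers that is matched by a design in every dimension.

Our first contribution is such a converse for $N=0$ (Theorem 2). It determines the largest tolerable delay within an absolute constant factor. In particular, nonlinear controllers gain at most a constant factor over LTI ones. Our second contribution determines the order of the look-ahead needed beyond that point (Theorem 3). Our third is a closed formula for the critical loss probability and the optimal decay rate of every plant (Theorem 1).

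The loss formula is exact. The two delay theorems are sharp only up to absolute constants, and the sufficiency part of Theorem 3 restricts the spectrum.

Several ideas come from elsewhere. Maximizing a ratio over subspaces is familiar from slope stability [16] and Brascamp–Lieb theory [17]. Treating a delay as a small-gain perturbation goes back at least to [13]. Lemmas 4 and 5 are finite-dimensional relatives of classical estimates for Volterra and dissipative operators [18].

Section II sets up the model, and Section III develops the tools. Sections IV and V treat zero and fixed look-ahead. Section VI lists open problems.

## II. Modeling

### A. Plant, network and controllers

We use the model of [1]:
$$x(t+1)=Ax(t)+Bu(t),\qquad u(t)=\sum_{t':\,t'+\sigma(t')=t}v(t').\tag{1}$$
Here $A\in\mathbb R^{n\times n}$, $B\in\mathbb R^{n\times m}$, and $(A,B)$ is stabilizable. The command $v(t)$ suffers the delay $\sigma(t)$, and the network is empty at time $0$. The extended state $x_e(t)$ consists of $x(t)$ and, for each slot from $t$ on, the sum of the earlier commands due in that slot. Let $D_d=\{0,\dots,d\}$ with $d\ge1$. We write $|x|_X^2=x^\top Xx$.

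**Definition 1.** A *controller with look-ahead $N$* is any rule that computes $v(t)$ from $x(0),\dots,x(t)$ and, if $N\ge1$, from $\sigma(0),\dots,\sigma(t+N-1)$. It *stabilizes* (1) on $D_d$ if $x_e(t)\to0$ for every $x(0)$ and every $\sigma:\mathbb N\to D_d$.

A lost command has infinite delay. In the *loss model*, $N=0$ and the $\sigma(t)\in\{0,\infty\}$ are independent, with $\Pr(\sigma(t)=\infty)=p\in(0,1)$. A controller is *mean-square stabilizing* if $\sum_t\mathbb E|x(t)|^2<\infty$ for every $x(0)$.

### B. Entropy per input

A *factor* is a nonzero subspace $W\subset\mathbb R^n$ with $A^\top W\subset W$. If the rows of $C$ form a basis of $W$, then $CA=A_WC$ for some matrix $A_W$. Thus $Cx$ is the state of a smaller plant $(A_W,B_W)$, where $B_W=CB$. Put
$$\Delta(W)=|\det A_W|,\qquad r(W)=\operatorname{rank}B_W .$$
A factor is *unstable* if all eigenvalues of $A_W$ have modulus greater than $1$. By stabilizability, $r(W)\ge1$ whenever $A_W$ has an eigenvalue of modulus at least $1$.

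**Definition 2.** The *entropy per input* is
$$\mu=\max_{W\text{ unstable}}\frac{\log\Delta(W)}{r(W)} .$$
We let $\Theta\in[0,\pi]$ be the largest $|\arg\lambda|$ over the eigenvalues of $A$ with $|\lambda|\ge1$, and $\nu=\max\{\mu,\Theta\}$. Empty maxima are $0$.

The ratio takes finitely many values, so the maximum exists.

**Lemma 1.** *Every factor satisfies $\Delta(W)\le e^{\mu r(W)}$, and every eigenvalue of $A$ satisfies $|\lambda|\le e^\mu$.*

*Proof.* Passing from $W$ to its largest unstable subfactor does not decrease $\Delta$ and does not increase $r$. If there is no such subfactor, then $\Delta(W)\le1$. For the second claim, use the factor of dimension $1$ or $2$ associated with $\lambda,\bar\lambda$. ∎

**Example 1.** Suppose $\rho(A)>1$ and the eigenvalues outside the unit disc are simple, with left eigenvectors $\varphi_i$. Then
$$\mu=\max_S\frac{\sum_{i\in S}\log|\lambda_i|}{\operatorname{rank}\{\varphi_iB:i\in S\}},$$
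where $S$ ranges over the nonempty sets of these eigenvalues that are closed under conjugation. For generic $B$, this gives $\mu=\max\{\log\rho(A),\,H/m\}$.

## III. Stability analysis

### A. A sufficient condition and its alternative

**Lemma 2.** *Let $Y\succeq0$ be nonzero with $Y\preceq A^\top YA$. Then $Y=C^\top C$, where the rows of $C$ are a basis of a factor $W$. In this basis, $A_W^\top A_W\succeq I$.*

*Proof.* Let $W$ be the range of $Y$. The inequality gives $W\subset A^\top W$, and equality follows by dimension. Write $Y=C^\top C$ with $C$ of full row rank, and substitute $CA=A_WC$. ∎

Let $f$ be a polynomial, or a Laurent polynomial if $A$ is invertible. Put $E=f(A)B$ and consider
$$y(t+1)=Ay(t)+Bw(t)-Eq(t),\qquad q(t)=\sum_{a\ge1}\kappa_a(t)\,w(t-a),\tag{2}$$
with $w(t)=0$ for $t<0$. The scalar coefficients are arbitrary, subject to $|\kappa_a(t)|\le\bar\kappa_a$ and $\sum_a\bar\kappa_a\le\Gamma$.

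**Proposition 1.** *At least one of the following holds.*

1. *There is a matrix $K$ such that the feedback $w=K(Ay-Eq)$ makes $y,w,q$ square summable for all admissible coefficients.*
2. *There is a factor with $r(W)\ge1$, and a basis of it, in which $M=A_W$ satisfies*
$$M^\top M\succeq I,\qquad |b|\le\Gamma\,|f(M)b|\quad\text{for all }b\in\operatorname{range}B_W .$$

*Proof.* Suppose first that some $G\succ0$ and $S\succ0$ satisfy
$$AGA^\top+\Gamma^2ESE^\top\prec G+BSB^\top=:Z.\tag{3}$$
Take $K=-SB^\top Z^{-1}$ and put $g=Ay(t)-Eq(t)$. Then $y(t+1)=GZ^{-1}g$. By (3), the matrix $Z^{-1/2}[AG^{1/2},\ \Gamma ES^{1/2}]$ has norm $\eta<1$. Therefore
$$|y(t+1)|^2_{G^{-1}}+|w(t)|^2_{S^{-1}}=|g|^2_{Z^{-1}}\le\eta^2\big(|y(t)|^2_{G^{-1}}+\Gamma^{-2}|q(t)|^2_{S^{-1}}\big).$$
Young's inequality gives $\sum_{t<\tau}|q|^2_{S^{-1}}\le\Gamma^2\sum_{t<\tau}|w|^2_{S^{-1}}$ for every $\tau$. Summing, we get
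$$(1-\eta^2)\sum_{t<\tau}\big(|y|^2_{G^{-1}}+|w|^2_{S^{-1}}\big)\le|y(0)|^2_{G^{-1}},$$
which proves the first alternative.

If (3) has no solution, then the convex cone of matrices $G-AGA^\top+BSB^\top-\Gamma^2ESE^\top$ is disjoint from the open cone of positive definite matrices. Separation gives a nonzero $Y\succeq0$ with
$$Y\preceq A^\top YA,\qquad B^\top YB\preceq\Gamma^2E^\top YE .$$
Apply Lemma 2 and note that $CE=f(M)B_W$. All eigenvalues of $M$ have modulus at least $1$, so $r(W)\ge1$. ∎

### B. Reduction to a sampled system

Our converses use switching signals that deliver commands in batches. Put $P=\lceil d/2\rceil$. Let $j=0$ if $N=0$, and $j=2+\lfloor(N-2)/P\rfloor$ otherwise. For an unstable factor $W$, put $F=(A_W)^P$. For signs $\xi_k=\pm1$, with $\xi_{-1}=1$, consider
$$\chi_{k+1}=F\chi_k+B_WU_k,\qquad U_k=\mathbf 1_{\{\xi_k=1\}}V_k+\mathbf 1_{\{\xi_{k-1}=-1\}}V_{k-1}.\tag{4}$$
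The variable $\omega_k=\chi_k+\mathbf 1_{\{\xi_{k-1}=-1\}}F^{-1}B_WV_{k-1}$ obeys
$$\omega_{k+1}=F\omega_k+(B_0+\xi_kB_1)V_k,\tag{5}$$
where $B_0=\frac12(I+F^{-1})B_W$ and $B_1=\frac12(I-F^{-1})B_W$.

**Proposition 2.** *Suppose (1) is stabilizable on $D_d$ with look-ahead $N$. Then for every $\chi_0$ there are inputs $V_k$, depending only on $\xi_0,\dots,\xi_{k+j-1}$, such that $\chi_k,\omega_k,V_k$ decay exponentially, uniformly in $\xi$.*

*Proof.* Divide time into blocks of $P$ slots. If $\xi_k=1$, deliver all commands of block $k$ in its last slot. If $\xi_k=-1$, deliver them in the last slot of block $k+1$. The delays are at most $2P-1\le d$.

Let $V_k$ be the sum of the commands of block $k$, and let $\chi_k=Cx(kP)$. These obey (4). The states seen during block $k$ are determined by the signs and commands of earlier blocks. The delays announced during block $k$ belong to blocks of index at most $k+j-1$. So $V_k$ has the required dependence. Since $\omega_k$ is a linear function of $x_e(kP)$, it tends to $0$ for every $\xi$.

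We now make the convergence uniform. Start (5) from a coordinate vector, and stop at the first $k\ge1$ with $\|\omega_k\|_1\le\frac12$. By König's lemma, these stopping times are bounded by some $k_0$. The states and inputs before stopping are then bounded too.

Given any $\omega_0$, expand it in coordinates, run the scaled strategies in parallel, and add their inputs. Whenever a run stops, expand the state it leaves and start new runs from that time. The runs of generation $i$ have total weight at most $2^{-i}\|\omega_0\|_1$, and they end by time $(i+1)k_0$. Hence $\omega_k$ and $V_k$ decay exponentially, and so does $\chi_k$. ∎

We also need a standard fact from dynamic programming. Consider $\omega_{k+1}=F\omega_k+B(\xi_k)V_k$, where $F$ is now arbitrary and the $\xi_k$ are i.i.d. with finitely many values. For $X\succeq0$, let $\Phi(X)$ be the matrix of the quadratic form $\omega\mapsto\min_V\mathbb E|F\omega+B(\xi)V|_X^2$. Put $X_0=0$ and $X_{i+1}=I+\Phi(X_i)$.

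**Lemma 3.** *The sequence $X_i$ is nondecreasing. It is bounded if and only if every $\omega_0$ admits inputs $V_k(\xi_0,\dots,\xi_{k-1})$ with $\sum_k\mathbb E|\omega_k|^2<\infty$. In that case its limit satisfies, for some $K$,*
$$X=I+\Phi(X)=I+\mathbb E\,(F+B(\xi)K)^\top X(F+B(\xi)K),$$
*and the feedback $V=K\omega$ makes $\mathbb E|\omega_k|^2$ decay exponentially.*

*Proof.* By induction, $|\omega_0|^2_{X_i}$ is the minimum of $\mathbb E\sum_{k<i}|\omega_k|^2$. This gives monotonicity and the "if" part. Suppose $X_i\to X\succeq I$. For each $\varepsilon>0$ we eventually have $(1-\varepsilon)X\preceq X_i\preceq X$. Since $\Phi$ is monotone and homogeneous, $X=I+\Phi(X)$. A minimizing input can be chosen linear in $\omega$, and it gives $\mathbb E|\omega_{k+1}|_X^2=\mathbb E|\omega_k|_X^2-\mathbb E|\omega_k|^2$. ∎

## IV. Controller design with zero look-ahead

### A. Packet losses: an exact formula

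**Theorem 1.** *In the loss model, a mean-square stabilizing controller exists if and only if*
$$p<e^{-2\mu}.$$
*Moreover, the infimum of the numbers $\gamma$ for which some controller achieves $\mathbb E|x(t)|^2=O(\gamma^t)$ from every initial state is*
$$\max_W\big(\Delta(W)^2p^{\,r(W)}\big)^{1/\dim W},$$
*where $W$ ranges over all factors. Static linear feedback suffices in both statements.*

*Proof.* We first show, without using stabilizability of $(A,B)$, that mean-square stabilization is possible if and only if
$$\Delta(W)^2p^{\,r(W)}<1\quad\text{for every factor }W.\tag{6}$$
In the loss model,
$$|x|^2_{\Phi(X)}=p|Ax|_X^2+(1-p)\min_v|Ax+Bv|_X^2 .$$
Given a factor and a basis $C$ of it, let $\Pi$ be the orthogonal projection onto the range of $B_W$. Then
$$\Phi(C^\top C)=C^\top QC,\qquad Q=A_W^\top\big(I-(1-p)\Pi\big)A_W,\qquad\det Q=\Delta(W)^2p^{\,r(W)}.$$

Suppose a stabilizing controller exists. Its inputs also stabilize each factor. Lemma 3, applied to that factor, gives a positive definite form that is strictly decreased by the factor's operator $\Phi$. In a basis where this form is the identity, $Q\prec I$. This proves (6).

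Conversely, suppose the sequence $X_i$ is unbounded, and let $Y\ne0$ be a limit point of $X_i/\|X_i\|$. Since $X_i\preceq X_{i+1}$, all $x$ and $v$ satisfy
$$|x|^2_{X_i}\le|x|^2+p|Ax|^2_{X_i}+(1-p)|Ax+Bv|^2_{X_i}.$$
Divide by $\|X_i\|$, pass to the limit, and then minimize over $v$. This gives $Y\preceq\Phi(Y)\preceq A^\top YA$. By Lemma 2, $Y=C^\top C$ for a factor, and then $I\preceq Q$. So (6) fails. Hence (6) implies that $X_i$ is bounded, and Lemma 3 supplies a static feedback.

Applying (6) to $(A/\sqrt\gamma,\,B/\sqrt\gamma)$ gives the formula for the rate.

It remains to compare (6) with $pe^{2\mu}<1$. If $\mu>0$, a maximizing factor shows that (6) implies this inequality, and for $\mu=0$ it is automatic. Conversely, Lemma 1 gives $\Delta(W)^2p^{\,r(W)}\le(pe^{2\mu})^{r(W)}$, which settles the factors with $r(W)\ge1$. If $r(W)=0$, then $A_W$ is stable, so $\Delta(W)<1$. ∎

**Example 2.** Let $A=\operatorname{diag}(2,3,4)$. The bounds of [5] place the critical probability between $1/576$ and $1/16$. If the rows of $B$ are $(1,0),(0,1),(1,1)$, it equals $1/24$. If they are $(1,0),(1,0),(0,1)$, it equals $1/36$.

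### B. Switching delays

**Theorem 2.** *Let $N=0$, with $n$ and $m$ arbitrary.*

*(a) If $d\nu\le1/7$, then an LTI controller stabilizes (1) on $D_d$.*

*(b) If any controller stabilizes (1) on $D_d$, then $d\,\Theta<\pi$ and $\lceil d/2\rceil\,\mu<\log(2+\sqrt2)$. In particular, $d\nu<\pi$.*

The next lemma is what makes (a) independent of the dimension. It uses Weyl's majorant theorem [19, Ch. II]: if $\psi$ is continuous on $[0,\infty)$ and $\psi(e^y)$ is convex and nondecreasing in $y$, then the sum of $\psi$ over the moduli of the eigenvalues of a matrix is at most its sum over the singular values.

**Lemma 4.** *Let $0<\gamma\le1$, and let $M$ be a real matrix with $M^\top M\succeq I$. Suppose that all its eigenvalues satisfy $|\lambda_i-1|\le\gamma/4$, and that $M-I$ has at least $r$ singular values not smaller than $\gamma$. Then $\log|\det M|\ge0.16\,\gamma r$.*

*Proof.* Put $s=\gamma/2$, and define $t\in(0,1)$ by $(1-t)^2=ts^2$. Then $\sqrt t=(\sqrt{s^2+4}-s)/2\ge0.78$, so $1-t\ge0.39\gamma$. We have the identity
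$$\frac{(M-tI)^\top(M-tI)}{(1-t)^2}=I+\frac{(M-I)^\top(M-I)}{s^2}+\frac{M^\top M-I}{1-t},$$
and its scalar analogue for each $\lambda_i$. Let $\phi(x)=\log(1+x^2/s^2)$, and let $s_i$ be the singular values of $M-I$. Drop the last matrix term and take determinants:
$$\sum_i\phi(s_i)\le\sum_i\log\Big(1+\frac{|\lambda_i-1|^2}{s^2}+\frac{|\lambda_i|^2-1}{1-t}\Big)\le\sum_i\phi(|\lambda_i-1|)+\frac{2\log|\det M|}{1-t}.$$
The last step uses $|\lambda_i|\ge1$, the bound $1+a+b\le(1+a)(1+b)$, and Bernoulli's inequality.

Let $\psi=\phi$ on $[0,\gamma/4]$, and let $\psi(x)=\phi(\gamma/4)+\frac25\log(4x/\gamma)$ for larger $x$. In the variable $\log x$, this continues the convex function $\phi$ along its tangent. Hence Weyl's theorem gives $\sum\psi(s_i)\ge\sum\phi(|\lambda_i-1|)$. Also, $\phi-\psi$ is nonnegative and nondecreasing, with value $\frac35\log4$ at $\gamma$. Therefore
$$\tfrac35\,r\log4\le\frac{2\log|\det M|}{1-t},$$
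and the claim follows. ∎

*Proof of Theorem 2(a).* Let
$$q(t)=\sum_{a=1}^d\mathbf 1_{\{\sigma(t-a)\ge a\}}\,v(t-a)$$
be the sum of the commands in transit. Then $q(t+1)=q(t)+v(t)-u(t)$. So $y=x+Bq$ obeys (2) with $w=v$, $f(z)=z-1$ and $\Gamma=d$.

Suppose the second alternative of Proposition 1 holds. Then $M-I$ has at least $r(W)$ singular values not smaller than $1/d$. By Lemma 1, each eigenvalue of $M$ is $e^{h+i\theta}$ with $0\le h\le\nu$ and $|\theta|\le\nu$. Thus
$$|\lambda-1|\le e^{\sqrt2/(7d)}-1\le\frac{e^{\sqrt2/7}-1}{d}<\frac1{4d}.$$
Lemma 4 gives $\log\Delta(W)\ge0.16\,r(W)/d>\mu\,r(W)$, contrary to Lemma 1.

So the first alternative holds. Since $Ay-Eq=y+(A-I)x$, the feedback is realized by the LTI controller
$$v=K\big(y+(A-I)x\big),\qquad y(t+1)=y(t)+(A-I)x(t)+Bv(t),\qquad y(0)=x(0).$$
It makes $v$ and $x=y-Bq$ square summable, so $x_e\to0$. ∎

The gain $K$ is obtained from the single linear matrix inequality (3), whose size does not depend on $d$.

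*Proof of Theorem 2(b).* Suppose first that an eigenvalue with $|\lambda|\ge1$ has $d|\arg\lambda|\ge\pi$, and let $\varphi$ be a left eigenvector. The quantity
$$\zeta(t)=\varphi x(t)+\sum_{t'<t\le t'+\sigma(t')}\lambda^{t-1-t'-\sigma(t')}\varphi Bv(t')$$
is a linear function of $x_e(t)$, and it obeys $\zeta(t+1)=\lambda\zeta(t)+\lambda^{-\sigma(t)}\varphi Bv(t)$. The numbers $1,\lambda^{-1},\dots,\lambda^{-d}$ lie in no open half-plane bounded by a line through $0$. So, once $v(t)$ is fixed, some $\sigma(t)\in D_d$ gives $|\zeta(t+1)|\ge|\zeta(t)|$. This prevents stabilization. Hence $d\,\Theta<\pi$.

Now assume $\mu>0$, and take a maximizing factor, with $r=r(W)$. In (5), replace $B_W$ by a matrix with $r$ independent columns and the same range. Let the $\xi_k$ be independent fair signs. Proposition 2, with $j=0$, and Lemma 3 give $X$ and $K$ with
$$X=I+F_K^\top XF_K+K^\top RK,\qquad F_K=F+B_0K,\qquad R=B_1^\top XB_1\succ0 .$$
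In particular, $F_K$ is stable. Write $\langle\cdot\rangle$ for the mean over $|z|=1$, and put $T(z)=K(zI-F_K)^{-1}B_1$. Parseval's identity gives
$$\langle T^*RT\rangle\preceq B_1^\top(X-I)B_1\prec R.$$
Define the $r\times r$ matrix
$$\Omega(z)=(1-z^{-1})I+(1+z^{-1})T(z).$$
The triangle inequality in $L^2$ gives $\langle\Omega^*R\,\Omega\rangle\prec(2+\sqrt2)^2R$. By concavity of $\log\det$,
$$\langle\log|\det\Omega|\rangle<r\log(2+\sqrt2).\tag{7}$$

For a lower bound, let $\Lambda(z)=\big(I-K(zI-F)^{-1}B_0\big)^{-1}$. Then
$$T=\Lambda K(zI-F)^{-1}B_1,\qquad\det\Lambda=\frac{\det(zI-F)}{\det(zI-F_K)} .$$
We also have
$$(1+z^{-1})B_1-(1-z^{-1})B_0=-z^{-1}(zI-F)F^{-1}B_W .$$
These identities give
$$\Omega(z)=\Lambda(z)\big(I-z^{-1}(I+KF^{-1}B_W)\big).$$
Since $\langle\log|z-\lambda|\rangle=\max\{0,\log|\lambda|\}$, it follows that
$$\langle\log|\det\Omega|\rangle\ge\log|\det F|=P\mu r.$$
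Together with (7), this gives $P\mu<\log(2+\sqrt2)$. Finally, $2\log(2+\sqrt2)<\pi$. ∎

**Corollary 1.** *Let $\nu>0$. With zero look-ahead, let $d^*$ and $d^*_{\rm LTI}$ be the largest delay bounds tolerated by arbitrary and by LTI controllers, taken as $0$ if no $d\ge1$ is tolerated. Then*
$$\lfloor1/(7\nu)\rfloor\le d^*_{\rm LTI}\le d^*<\pi/\nu .$$

**Remark 1.** The constant $\pi$ cannot be lowered. Let $A$ be the plane rotation by $\theta>0$, let $B=I$, and suppose $d\theta<\pi$. Then $\nu=\theta$. Send $v=-\cos(d\theta/2)A^{1+d/2}x$ once every $d+1$ slots, and $0$ otherwise. Each period multiplies $|x|$ by at most $\sin(d\theta/2)<1$.

## V. Controller design with fixed look-ahead

As in the design results of [1], we now take $m=1$ and write $B=b$. Define the *truncated entropy*
$$H_d=\sum_{|\lambda|>1}\min\{1,\ d\log|\lambda|\},$$
with eigenvalues counted with multiplicity. Put $c=10^{-4}$.

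**Theorem 3.**

*(a) If any controller with look-ahead $N$ stabilizes (1) on $D_d$, then $H_d\le20+14N/d$.*

*(b) Suppose that each eigenvalue with $|\lambda|\ge1$ is real and positive, or satisfies $|\lambda-1|\le c/d$. Then a controller with look-ahead $N$ stabilizes (1) on $D_d$ whenever $N\ge8d+12\,dH_d/c$.*

Under the hypothesis of (b), the least look-ahead $N^*$ therefore satisfies
$$N^*+d\asymp d\,(1+H_d),$$
with absolute constants, which we have not optimized. Each fast mode costs a number of slots of order $d$. The slow modes together cost the order of $d^2$ times their entropy, however many they are.

### A. The lower bound

*Proof of Theorem 3(a).* We may assume $N\ge1$ and $H_d>0$. Apply Proposition 2 to the largest unstable factor, with $\chi_0\ne0$ and independent fair signs. Then $0<\sum_k\mathbb EU_k^2<\infty$. The pair $(F,B_W)$ is controllable, because it is stabilizable and $F$ has no stable eigenvalue. Put
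$$h=\sum_{|\lambda|>1}\big(1-|\lambda|^{-2P}\big).$$

Consider the martingale increments
$$g^{(l)}_k=\mathbb E[U_k\mid\xi_0,\dots,\xi_l]-\mathbb E[U_k\mid\xi_0,\dots,\xi_{l-1}],$$
set to $0$ for $k<0$. They vanish for $k<l-j+1$. The corresponding increments of $\chi_k$ start from $0$, obey the first equation of (4) with input $g^{(l)}$, and are bounded. Hence
$$\sum_kg^{(l)}_kF^{-k-1}B_W=0.$$
By controllability, the function
$$\Psi_l(\zeta)=\sum_{a\ge0}g^{(l)}_{l-j+1+a}\,\zeta^a$$
vanishes at the eigenvalues $\zeta_i$ of $F^{-1}$, with multiplicity. So $\Psi_l$ is the Blaschke product $\beta$ with these zeros, times a function with the same $H^2$ norm as $\Psi_l$.

On $|\zeta|=\frac12$, the $i$-th factor $\beta_i$ of $\beta$ satisfies
$$1-|\beta_i(\zeta)|^2=\frac{(1-|\zeta|^2)(1-|\zeta_i|^2)}{|1-\bar\zeta_i\zeta|^2}\ge\frac{1-|\zeta_i|^2}{3}.$$
Thus $|\beta|^2\le e^{-h/3}$ on that circle. Parseval's identity on the same circle bounds the first $j+1$ coefficients of $\Psi_l$:
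$$\sum_{k\le l+1}\big(g^{(l)}_k\big)^2\le4^je^{-h/3}\sum_k\big(g^{(l)}_k\big)^2 .$$
Take expectations and sum over $l$. By orthogonality of the increments,
$$\sum_k\mathbb E\operatorname{Var}(U_k\mid\xi_0,\dots,\xi_{k-2})\le4^je^{-h/3}\sum_k\mathbb EU_k^2 .$$

On the other hand, $U_k=0$ when $(\xi_{k-1},\xi_k)=(1,-1)$. This event has conditional probability at least $\frac14$. By Cauchy–Schwarz, the left side above is therefore at least $\frac14\sum_k\mathbb EU_k^2$. We conclude that
$$h\le3(j+1)\log4.$$
Finally, $h\ge(1-e^{-1})H_d$ and $j\le2+2N/d$, which gives the claim. ∎

### B. A matching controller

The controller imitates one constant delay by spreading each command over several packets whose delays it already knows. The imitation is exact on the fast modes and accurate to high order on the slow ones. We need one resolvent estimate.

**Lemma 5.** *Let $Q+Q^*\succeq0$ and $\eta=\operatorname{Re}\operatorname{tr}Q$. If $s$ is at distance at least $\delta$ from the spectrum of $Q$, then $\|(sI-Q)^{-1}\|\le\delta^{-1}e^{4\eta/\delta}$.*

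*Proof.* Take $Q$ upper triangular in an orthonormal basis, and put $\beta_i=(2\operatorname{Re}Q_{ii})^{1/2}$. Positivity gives $|Q_{il}|\le\beta_i\beta_l$ for $i<l$. Expanding the resolvent over increasing paths bounds its $(i,l)$ entry by
$$\delta^{-2}\beta_i\beta_l\prod_k(1+\beta_k^2/\delta)\le\delta^{-2}\beta_i\beta_l\,e^{2\eta/\delta}.$$
So its norm is at most $\delta^{-1}(1+xe^x)\le\delta^{-1}e^{2x}$, where $x=2\eta/\delta$. ∎

*Proof of Theorem 3(b).* Stable modes decay under square summable inputs. We may therefore pass to a factor and assume that all eigenvalues have modulus at least $1$.

Call an eigenvalue *slow* if $|\lambda-1|\le c/d$, and *fast* otherwise. The fast ones, $\lambda_1,\dots,\lambda_{n_f}$, are real. Each contributes at least $c/2$ to $H_d$. Put
$$x_i=1/\lambda_i,\qquad J=\lceil1+3H_d/c\rceil,\qquad\ell=J+n_f,\qquad L=2\ell d .$$
Then $n_f\le J$ and $L\le4Jd\le N$. Define
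$$g(\zeta)=(\zeta-1)^J\prod_{i=1}^{n_f}\frac{\zeta-x_i}{1-x_i}.$$
This polynomial has $\ell$ zeros, all in $(0,1]$.

*Step 1: spreading a command.* At time $t$, the controller knows the arrival offsets
$$a_k=2(k-1)d+\sigma\big(t+2(k-1)d\big),\qquad k=1,\dots,\ell .$$
They satisfy $|a_k-a_l|\ge|k-l|d$ and $0<L-a_l\le2(\ell-l+1)d$. We look for numbers $c_k$ such that $g$ divides
$$e_t(\zeta)=\zeta^L-\sum_kc_k\zeta^{a_k}.$$

By Rolle's theorem, the operator $\zeta\frac{d}{d\zeta}-a$ lowers the number of zeros in $(0,1]$, counted with multiplicity, by at most one. Apply it with $a=a_l$ for each $l\ne k$.

- Applied to a sum $\sum c_k\zeta^{a_k}$ divisible by $g$, this leaves a monomial with a positive zero, so $c_k=0$. Hence the linear system for the $c_k$ is nonsingular.
- Applied to $e_t$, it leaves a binomial with a zero $x\in(0,1]$. Hence
$$|c_k|=x^{L-a_k}\prod_{l\ne k}\frac{L-a_l}{|a_k-a_l|}\le2^{\ell-1}\binom{\ell}{k-1}.$$

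The coefficients of $e_t$ thus have absolute sum at most $4^\ell$.

Write $e_t=g\,p_t$, where $p_t$ has degree $L-\ell$. To bound its coefficients, expand
$$\frac1{g(\zeta)}=\zeta^{-\ell}(1-\zeta^{-1})^{-J}\prod_i\frac{1-x_i}{1-x_i\zeta^{-1}}$$
in powers of $\zeta^{-1}$. The last product has nonnegative coefficients with sum $1$. So the coefficient of $\zeta^{L-\ell-a}$ in $p_t$ has modulus at most $4^\ell\binom{a+J-1}{J-1}$. These bounds do not depend on $t$, and their sum is at most
$$4^\ell\binom LJ\le16^J(4ed)^J\le(175d)^J=:\Gamma .$$

*Step 2: reduction to (2).* The controller selects a nominal command $w(t)$ and adds $c_kw(t)$ to the packet sent at time $t+2(k-1)d$, for each $k$. Let $z$ denote the forward shift. The plant then receives
$$u=z^{-L}w-z\,g(z^{-1})\,q,$$
where $q(t)=\sum_{a\ge1}\kappa_a(t)w(t-a)$ and $\kappa_a(t)$ is the coefficient of $\zeta^{a-1}$ in $p_{t-a}$. The controller knows $q(t)$ at time $t$.

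Divide by $zI-A$:
$$z^{-L}I-A^{-L}=(zI-A)\,\alpha_1(z),\qquad z\,g(z^{-1})I-A\,g(A^{-1})=(zI-A)\,\alpha_2(z).$$
Here $\alpha_1$ contains only negative powers of $z$, and $\alpha_2$ only nonpositive powers. Therefore
$$y=A^L\big(x-\alpha_1(z)bw+\alpha_2(z)bq\big)$$
is known at time $t$, before $w(t)$ is chosen. It obeys (2) with $f(z)=z^{L+1}g(1/z)$. If the first alternative of Proposition 1 holds, then $x$ and all packets are square summable, and we are done.

*Step 3: excluding the second alternative.* That alternative gives a factor matrix $M$ with $M^\top M\succeq I$ and $\Gamma\|f(M)\|\ge1$. Write $f(z)=f_1(z)\beta(1/z)$, where
$$\beta(\zeta)=\prod_i\frac{\zeta-x_i}{1-x_i\zeta},\qquad f_1(z)=z^{L+1}(z^{-1}-1)^J\prod_i\Big(1+\frac{1-z^{-1}}{\lambda_i-1}\Big).$$
Since $M^{-1}$ is a contraction, so is $\beta(M^{-1})$. It annihilates the fast spectral subspace of $M$, so its range lies in the slow one. If the slow subspace is zero, then $f(M)=0$, a contradiction. Otherwise $\|f(M)\|\le\|f_1(M_s)\|$, where $M_s$ is the restriction of $M$ to the slow subspace.

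The matrix $Q=(M_s-I)(M_s+I)^{-1}$ satisfies $Q+Q^*\succeq0$, because $|M_sy|\ge|y|$ for all $y$. Its eigenvalues $(\lambda-1)/(\lambda+1)$ have modulus at most $0.501\,c/d$, and
$$\eta=\sum\frac{|\lambda|^2-1}{|\lambda+1|^2}\le0.501\sum\log|\lambda|\le0.501\,H_d/d ,$$
where the sums run over the eigenvalues of $M_s$.

On the circle $|s|=c/d$, put $z=(1+s)/(1-s)$. There we have $|z^{-1}-1|\le2.01\,c/d$ and $|z|^{L+1}\le1.01^J$. Each of the $n_f\le J$ remaining factors of $f_1$ has modulus at most $3.01$. Hence
$$\Gamma|f_1(z)|\le(175\cdot2.01\cdot1.01\cdot3.01\,c)^J\le e^{-2J}.$$
Cauchy's formula on this circle, together with Lemma 5 for $\delta=0.499\,c/d$, gives
$$\Gamma\|f_1(M_s)\|\le3\exp(-2J+5H_d/c)\le3e^{-2}<1 .$$
This contradiction completes the proof. ∎

## VI. Conclusion

The authors of [1] hoped that the structure of switching delays would allow explicit answers where general switching systems do not. For stabilizability it does, up to absolute constants. With zero look-ahead, the tolerable delay is of order $1/\nu$, and an LTI controller obtained from one matrix inequality attains this order. For the single-input plants of Theorem 3(b), the look-ahead needed beyond that point is of order $dH_d$, up to an additive $O(d)$. For random losses, the entropy per input gives the threshold exactly.

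Several questions remain open. What is the best constant in Theorem 2(a)? What replaces $H_d$ when there are several inputs? How do the bounds change for sparse sets of delays? Finally, Theorem 3(b) excludes oscillating unstable modes that are not slow. Some restriction on frequencies is unavoidable, since the examples of [1] show that such modes can defeat every look-ahead.
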